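# Optimal distortion and a nearly tight space trade-off for streaming ℓ∞ subspace coresets

Claude

*Autonomous unpublished manuscript*

## Abstract

Esfandiari, Kacham, Mirrokni, Woodruff and Zhong select $O(k\log^2 n\kappa)$ points from a stream so that the maximum distance to every $k$-dimensional subspace is preserved within a factor $O(\sqrt k\log n\kappa)$. Here $\kappa$ is an online condition number. We give a deterministic online algorithm that keeps $O(\varepsilon^{-2}k\log 2\kappa)$ points and has distortion $\sqrt{(1+\varepsilon)(k+1)}$. This distortion does not depend on $n$ or $\kappa$, and its leading constant is optimal even offline.

We then determine how much memory a deterministic algorithm that stores input points can save by accepting larger distortion. For a fixed integer $h\ge1$ and distortion of order $\sqrt{k^hg}$, with $1\le g\le k/\mathrm{polylog}$, the optimal number of points is $k+(k\log\kappa/g)^{1/h}$, up to factors polylogarithmic in $k\log\kappa$. In particular, the dependence on $\kappa$ cannot be removed, even if stored points may be deleted.

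## 1. Introduction

The rows $a_1,\dots,a_n\in\mathbb R^d$ of a nonzero matrix $A$ arrive in a stream. Fix $1\le k<d$ and put $r=k+1$. Throughout, $V$ ranges over linear subspaces of dimension at most $k$. A set $S\subseteq[n]$ has **distortion $D$** if
$$\max_{i\in[n]}\operatorname{dist}(a_i,V)\le D\max_{i\in S}\operatorname{dist}(a_i,V)\qquad\text{for all }V .$$
For $d=k+1$ this says that $\|Ax\|_\infty\le D\|A_Sx\|_\infty$ for all $x$.

An algorithm **holds $m$ rows** if it maintains sets $S_t\subseteq S_{t-1}\cup\{t\}$ with $S_0=\emptyset$ and $|S_t|\le m$, and outputs $S_n$. It is **online** if it never deletes a row. Our algorithms use exact real linear algebra. Our lower bounds allow unlimited computation and side information in choosing $S_t$.

The condition number of [EKMWZ] is $\kappa=\|A\|_2/\min_i\sigma_{\min}(A_{1:i})$. Here $\sigma_{\min}$ is the least nonzero singular value, and the minimum is over nonzero prefixes up to and including the first of rank $k+1$.

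We use a sharper parameter. Let $p=\min(r,\operatorname{rank}A)$, and let $b_1,\dots,b_p$ be the first $p$ rows that raise the rank. Write $\operatorname{vol}$ for the volume of a parallelepiped, and set
$$\Lambda(A)=1+\frac1r\ln\frac{\max_{i_1,\dots,i_p}\operatorname{vol}(a_{i_1},\dots,a_{i_p})}{\operatorname{vol}(b_1,\dots,b_p)} .$$
Then
$$\Lambda(A)\le1+\ln\kappa,\qquad\text{and}\qquad \Lambda(A)\le 1+\ln\max_i\|a_i\|\ \text{ if $A$ is integral.}\tag{1}$$
Indeed, the numerator is at most $\max_i\|a_i\|^p\le\|A\|_2^p$. Suppose $b_j=a_i$, and let $y$ be the unit vector along the component of $b_j$ orthogonal to the earlier rows. That component has length $\|A_{1:i}y\|\ge\sigma_{\min}(A_{1:i})$. The denominator is the product of these lengths, which gives the first bound. For integral $A$, the squared denominator is a positive integer, which gives the second.

### Previous results

The best bounds I know for this problem are in the first four lines of the table. "Integer" means integer entries, with the entries and $d$ bounded by $\mathrm{poly}(n)$. In that case [EKMWZ] replace $\kappa$ by $n^{O(k)}$.

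| | rows | distortion |
|---|---|---|
| [EKMWZ], main theorem | $O(k\log^2n\kappa)$ | $O(\sqrt k\log n\kappa)$ |
| [EKMWZ], integer | $O(k^3\log^2n)$ | $O(k^{3/2}\log n)$ |
| [WY], only $d=k+1$ | $O(k\log n\kappa)$ | $O(\sqrt{k\log n\kappa})$ |
| [WY], only $d=k+1$, integer | $O(k\log n)$ | $O(\sqrt{k\log n})$ |
| **Theorem 1**, all $d$ | $O(\varepsilon^{-2}k\log2\kappa)$ | $\sqrt{(1+\varepsilon)(k+1)}$ |
| **Theorem 1**, all $d$, integer | $O(\varepsilon^{-2}k\log n)$ | $\sqrt{(1+\varepsilon)(k+1)}$ |

Both papers show that distortion $o(\sqrt{k/\log n})$ needs $\Omega(n)$ bits. Woodruff and Yasuda [WY] also prove a size lower bound for online algorithms, which cannot delete.

Makarychev, Manoj and Ovsiankin [MMO] maintain an ellipsoidal approximation in full dimension, with a factor that grows with the aspect ratio. Offline, the spectral spanners of [IMOR] give $\tilde O(k)$ rows and distortion $\tilde O(\sqrt k)$. The recent results on $\ell_p$ subspace coresets [LMW] and streaming $\ell_p$ embeddings [WWXZ] concern finite $p$, and their sizes are exponential in $p$.

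### New results

**Theorem 1.** For every $\varepsilon\in(0,1]$ there is a deterministic online algorithm that keeps at most
$$(k+1)\bigl(1+16\Lambda(A)/\varepsilon^2\bigr)$$
rows and has distortion $\sqrt{(1+\varepsilon)(k+1)}$. It needs no advance knowledge of $n$ or $\Lambda(A)$.

The leading constant in the distortion is optimal for coresets of size $o(k^2)$; see Section 3. The next theorem shows that the size is nearly optimal, and gives the trade-off for larger distortions.

**Theorem 2.** Let $h\ge1$ be an integer, let $1\le g\le k$, and let $\Lambda\ge1$. Put
$$m^*=k+(k\Lambda/g)^{1/h},\qquad L=\log_2(2k\Lambda).$$

**(a)** A deterministic algorithm holding $O(h\,m^*L^4)$ rows achieves distortion $12^h\sqrt{k^hg}$ on all streams with $\Lambda(A)\le\Lambda$.

**(b)** There is $c_h>0$, depending only on $h$, with the following property. If $g\le c_hk/L^{h+1}$, then every deterministic algorithm achieving distortion $\sqrt{k^hg}$ on these streams holds at least $c_hm^*/L^3$ rows. This is true even for integer streams in $\mathbb R^{k+1}$ with $\kappa=\|A\|_2\le e^{\Lambda-1}$. For $h=1$ it also holds for randomized algorithms that succeed with probability $2/3$ on each fixed stream.

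For example, let $\Lambda=k^\beta$ and $D=k^{\alpha/2}$, where $\beta\ge0$ and $\alpha>1$ are fixed and $\alpha$ is not an integer. The optimal number of rows for a deterministic algorithm is then
$$k^{\,1+\max\{0,\,(1+\beta-\alpha)/\lfloor\alpha\rfloor\}+o(1)} .$$

**Corollary 3.** There is no constant $c$ for which a deterministic algorithm holds $(k\log n)^c$ rows and achieves distortion $(k\log n)^c$ on all streams.

In contrast, $O(k)$ rows with distortion $4\sqrt k$ always exist offline, by Lemmas 7 and 8 below.

The lower bounds count retained rows, not the bits of an arbitrary sketch. I do not know whether randomization helps when $h\ge2$. No running time is claimed in Theorem 2(a).

### Methods and credit

Theorem 1 runs the reweighting step of optimal design [KW, Kh] on a stream, so that the total weight stays at most $k+1$. Its potential is the elementary symmetric polynomial $e_{k+1}$ of the eigenvalues, familiar from volume sampling. Rank increases are treated as in the pseudodeterminant argument of [WY]. The domination order of Section 2, and the monotonicity of $e_p$ under it, are essentially from [IMOR].

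Theorem 2(a) filters the stream before applying merge-and-reduce [BS], as in [CWZ]. It needs a new merging scheme (Lemma 10). Lemma 7 adapts the projection-cost argument of [CMM].

Theorem 2(b) starts from the usual nearly orthogonal vectors [AS, WY]. The new point is to nest this example and reuse its coordinates, so that the losses multiply.

## 2. Designs and a potential

A **design** $\mu$ is a nonnegative weighting of input rows. Write $|\mu|$ for its total weight, or mass, and $\delta_a$ for unit weight on the row $a$. Define
$$M_\mu=\sum_a\mu(a)aa^\top,\qquad c_\mu(V)=\sum_a\mu(a)\operatorname{dist}(a,V)^2=\operatorname{tr}(P_{V^\perp}M_\mu).$$
If $\lambda_1\ge\dots\ge\lambda_d$ are the eigenvalues of $M_\mu$, put
$$T_\mu=\sum_{i>k}\lambda_i=\min_Vc_\mu(V).$$

We say that $\nu$ **dominates** $\mu$, written $\mu\sqsubseteq\nu$, if $c_\mu(V)\le c_\nu(V)$ for all $V$. This relation is transitive and respects sums. We will use the following immediate criterion.

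> (∗) If every $\delta_{a_i}$ is dominated by some design of mass at most $D^2$ supported on $S$, then $S$ has distortion $D$.

For $Y\succeq0$, let $Y^{-1}[a]$ be $a^\top Y^+a$ if $a\in\operatorname{range}Y$, and $\infty$ otherwise. It is the least $s$ such that $aa^\top\preceq sY$, so it is nonincreasing in $Y$. Put $Y^{-1}[\mu]=\sum_{a\in\operatorname{supp}\mu}\mu(a)Y^{-1}[a]$.

Let $H_\mu$ have the same eigenvectors as $M_\mu$, with eigenvalues
$$\eta_i=\max(\lambda_i-\lambda_{k+1},0)+T_\mu .$$
The **score** of $a$ is $\sigma_\mu(a)=H_\mu^{-1}[a]$.

**Lemma 4.** If $\sigma_\mu(a)<\infty$, then $\delta_a\sqsubseteq\sigma_\mu(a)\,\mu$.

*Proof.* Work in an eigenbasis of $M_\mu$. Let $P=P_{V^\perp}$, and let $x\in V^\perp$ be a unit vector with $\langle a,x\rangle=\operatorname{dist}(a,V)$. We have $x_i^2\le P_{ii}\le1$ and $\operatorname{tr}P\ge d-k$. Therefore
$$\begin{aligned}
c_\mu(V)&=\sum_i(\lambda_i-\lambda_r)P_{ii}+\lambda_r\operatorname{tr}P\\
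&\ge\sum_{i\le k}(\lambda_i-\lambda_r)x_i^2+\sum_{i>k}(\lambda_i-\lambda_r)+(d-k)\lambda_r\;=\;x^\top H_\mu x .
\end{aligned}$$
Hence $\langle a,x\rangle^2\le\sigma_\mu(a)\,x^\top H_\mu x\le\sigma_\mu(a)c_\mu(V)$. ∎

Let $e_p(M)$ be the $p$-th elementary symmetric polynomial of the eigenvalues of $M$, with $e_0=1$. It equals the sum of the principal $p\times p$ minors. So for $M=\operatorname{diag}(\lambda)$ and $p\ge1$,
$$\frac{d}{dw}\,e_p(M+wE)\Big|_{w=0}=\sum_ie_{p-1}(\lambda_{-i})E_{ii}=\sum_{|I|=p-1}\Bigl(\prod_{j\in I}\lambda_j\Bigr)\sum_{i\notin I}E_{ii},\tag{2}$$
where $\lambda_{-i}$ omits $\lambda_i$. If $E$ has rank one, then $e_p(M+wE)$ is affine in $w$.

**Lemma 5.** If $\mu\sqsubseteq\nu$ and $p\le r$, then $e_p(M_\mu)\le e_p(M_\nu)$.

*Proof.* Apply (2) with $E=M_\nu-M_\mu$ at any point of the segment from $M_\mu$ to $M_\nu$, in an eigenbasis for that point. Each inner sum equals $c_\nu(V)-c_\mu(V)$, where $V$ is spanned by $p-1\le k$ eigenvectors. So the derivative along the segment is nonnegative. ∎

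Let $p_t=\min(r,\operatorname{rank}A_{1:t})$. For a design on the first $t$ rows, define
$$\Phi_t(\mu)=\frac{e_{p_t}(M_\mu)}{\operatorname{vol}(b_1,\dots,b_{p_t})^2},\qquad \Phi_0(0)=1 .$$
Dividing $\mu$ by $z\ge1$ divides $\Phi_t(\mu)$ by at most $z^r$.

**Lemma 6.** Let $\mu$ be supported on the first $t-1$ rows, with $\Phi_{t-1}(\mu)>0$. Let $a=a_t$.

1. $\sigma_\mu(a)=\infty$ if and only if $p_t>p_{t-1}$. In that case $\Phi_t(\mu+\delta_a)=\Phi_{t-1}(\mu)$.
2. Otherwise, $\Phi_t(\mu+w\delta_a)\ge(1+w\sigma_\mu(a))\,\Phi_{t-1}(\mu)$ for all $w\ge0$.

Moreover, every design $\nu$ satisfies
$$\ln\Phi_n(\nu)\le|\nu|+2r(\Lambda(A)-1).\tag{3}$$

*Proof.* Write $M=M_\mu$, $T=T_\mu$ and $p=p_{t-1}$. Let $\alpha_i$ be the coordinates of $a$ in an eigenbasis of $M$.

Suppose first that $p\le k$. Since $e_p(M)>0$, the range of $M$ is the whole $p$-dimensional span of the earlier rows. Also $H_\mu=M$.

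- If $a$ is outside this span, (2) gives $e_{p+1}(M+aa^\top)=e_p(M)\operatorname{dist}(a,\operatorname{range}M)^2$. The denominator of $\Phi$ gains the same factor.
- If $a$ is inside this span, (2) gives $e_p(M+waa^\top)=e_p(M)\bigl(1+w\sum_{i\le p}\alpha_i^2/\lambda_i\bigr)$, and the sum is $\sigma_\mu(a)$.

Now suppose that $p=r$. Then $T>0$, so the score is finite. Let $T_i$ be the sum of all but the $k$ largest entries of $\lambda_{-i}$. For $i\le k$ we have $T_i=T-\lambda_r$, and for $i>k$ we have $T_i=T-\lambda_i$. In both cases $\lambda_i+T_i=\eta_i$.

Every set of $r$ entries of $\lambda_{-i}$ includes one outside the $k$ largest. Hence $e_r(\lambda_{-i})\le T_i\,e_k(\lambda_{-i})$, and
$$e_r(\lambda)=\lambda_ie_k(\lambda_{-i})+e_r(\lambda_{-i})\le\eta_i\,e_k(\lambda_{-i}).$$
By (2), $e_r(M+waa^\top)\ge e_r(M)\bigl(1+w\sum_i\alpha_i^2/\eta_i\bigr)$. This proves parts 1 and 2.

Finally, take $p=p_n$. The Cauchy–Binet formula gives
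$$e_p(M_\nu)=\sum_{|I|=p}\Bigl(\prod_{i\in I}\nu(a_i)\Bigr)\operatorname{vol}(a_I)^2\le\frac{|\nu|^p}{p!}\max_I\operatorname{vol}(a_I)^2 .$$
Since $|\nu|^p/p!\le e^{|\nu|}$, this proves (3). ∎

## 3. Proof of Theorem 1

**Algorithm.** Start with $\mu=0$. When a row $a$ arrives, compute $\sigma=\sigma_\mu(a)$. If $\sigma\le1+\varepsilon$, discard $a$. Otherwise keep $a$ and set
$$\mu\leftarrow\frac{\mu+w\delta_a}{1+w/r},\qquad w=\begin{cases}1&\text{if }\sigma=\infty,\\ \varepsilon/(1+\varepsilon)&\text{otherwise.}\end{cases}$$

**Distortion.** The update preserves $|\mu|\le r$. By Lemma 4, a discarded row is dominated by $(1+\varepsilon)\mu$, where $\mu$ is the design at its arrival. That design is supported on kept rows. A kept row dominates itself. By (∗), the distortion is at most $\sqrt{(1+\varepsilon)r}$.

**Size.** We track $\ln\Phi_t(\mu)$ using Lemma 6. It starts at $0$, and discarded rows do not change it. Division by $1+w/r$ lowers it by at most $w$.

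At most $r$ rows have infinite score, and each lowers $\ln\Phi$ by at most $1$. Every other kept row raises $\ln\Phi$ by at least
$$\ln(1+\varepsilon)-w=-\ln(1-w)-w\ge w^2/2\ge\varepsilon^2/8 .$$
In particular, $\Phi$ stays positive, so Lemma 6 applies at every step. If $N$ rows of finite score are kept, then (3) gives
$$N\varepsilon^2/8-r\le r+2r(\Lambda(A)-1).$$
Thus $N\le16r\Lambda(A)/\varepsilon^2$. ∎

**The constant is optimal.** When $r$ is a power of $4$, the space $\mathbb R^r$ has $r/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm r^{-1/2}$ [CCKS]. Stream them basis by basis, so that $\Lambda(A)=1$. If $S$ omits any one of these $r(r+2)/2$ vectors, say $u$, then $V=u^\perp$ shows that the distortion is at least $\sqrt{k+1}$.

**Running time.** The matrix $H_\mu$ is a multiple of the identity plus a matrix of rank at most $k$, and it changes only $|S|$ times. So the algorithm takes $O(k\operatorname{nnz}A)+d\operatorname{poly}(|S|)$ operations.

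The Gaussian sketch used in [EKMWZ] also applies. After each update, draw a fresh sketch of $(H_\mu^+)^{1/2}$ with $O(\log n)$ rows. With high probability it gives estimates $\sigma\le\tilde\sigma\le2\sigma$ of all finite scores. A Gaussian vector in $\ker H_\mu$ detects infinite scores. Take $\varepsilon=1$ and keep a row when $\tilde\sigma>4$. Kept rows have $\sigma>2$ and discarded rows have $\sigma\le4$. The size bound is unchanged, the distortion is $2\sqrt r$, and the time is $O(\operatorname{nnz}(A)\log n)+d\operatorname{poly}(|S|,\log n)$.

**Aspect-ratio version.** Suppose that $\|a_i\|\le R$ for all $i$, and that a positive $\delta\le\min_V\max_i\operatorname{dist}(a_i,V)$ is known. In this setting [EKMWZ] obtain $O(k\log^3(kR/\delta))$ rows and distortion $O(\sqrt k\log^{3/2}(kR/\delta))$.

Run Theorem 1 with $\varepsilon=1$, after prepending $r$ orthogonal vectors of length $\delta/(2\sqrt{2r})$. These vectors are too short to attain the maximum over $S$ for any $V$, so they can be removed at the end. This gives $O(k\log(2kR/\delta))$ rows and distortion $\sqrt{2(k+1)}$.

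## 4. Proof of Theorem 2(a)

### 4.1 Two operations on designs

We use the following theorem of Cohen, Nelson and Woodruff, a stable-rank version of Batson–Spielman–Srivastava sparsification.

**Theorem [CNW].** Given finitely many vectors $v_i$, and numbers $s\ge1$ and $\delta\in(0,1/2)$, one can deterministically find weights $w_i\ge0$, of which $O(s/\delta^2)$ are nonzero, such that
$$\Bigl\|\sum_i(w_i-1)v_iv_i^\top\Bigr\|\le\delta\Bigl(\Bigl\|\sum_iv_iv_i^\top\Bigr\|+\frac1s\sum_i\|v_i\|^2\Bigr).$$

Put $K_\mu=M_\mu+(T_\mu/k)I$. This matrix is homogeneous in $\mu$, and it increases when weight is added. We need two facts.

First, if $P$ projects onto a subspace of $V^\perp$ of dimension at most $k$, then
$$\operatorname{tr}(PK_\mu)\le c_\mu(V)+T_\mu\le2c_\mu(V).\tag{4}$$
Second, if $\lambda\ge T_\mu/k$, then
$$(M_\mu+\lambda I)^{-1}[\mu]=\sum_{\lambda_i>0}\frac{\lambda_i}{\lambda_i+\lambda}\le2k,\tag{5}$$
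because the first $k$ terms contribute at most $k$, and so do the remaining terms.

**Lemma 7 (sparsification).** Let $\mu,\zeta$ be designs, let $\varepsilon\in(0,1]$, and put $s=K_{\mu+\zeta}^{-1}[\mu]$. There is a design $\nu$ on $O((1+s)/\varepsilon^2)$ rows of $\operatorname{supp}\mu$ such that
$$|\nu|\le(1+\varepsilon)|\mu|,\qquad\mu\sqsubseteq\nu+\zeta .$$
In particular, by (5), $O(k/\varepsilon^2)$ rows suffice when $\zeta=0$.

*Proof.* Assume $\mu\ne0$. Write $K=K_{\mu+\zeta}$ and $T=T_{\mu+\zeta}$. Let $U$ be a $k$-dimensional subspace with $c_{\mu+\zeta}(U)=T$. For $a\in\operatorname{supp}\mu$, put
$$v_a=\sqrt{\mu(a)}\,\Bigl((K^+)^{1/2}a,\ \ \operatorname{dist}(a,U)/\sqrt T,\ \ 1/\sqrt{|\mu|}\Bigr).$$
If $T=0$, all these rows lie in $U$, and we omit the middle coordinate.

Each diagonal block of $\sum v_av_a^\top$ has norm at most $1$. So this matrix has norm at most $3$, and its trace is at most $s+2$. Let $\delta=\varepsilon/12$, and apply [CNW] with parameters $s+2$ and $\delta/4$. Reading off the three diagonal blocks, we obtain a design $\mu'$ of the required support size such that $E=M_{\mu'}-M_\mu$ satisfies
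$$-\delta K\preceq E\preceq\delta K,\qquad|\operatorname{tr}(P_{U^\perp}E)|\le\delta T,\qquad|\mu'|\le(1+\delta)|\mu| .$$

Fix $V$. Let $P_1$ and $P_2$ project onto $(U+V)\cap V^\perp$ and $(U+V)\cap U^\perp$ respectively. Both have rank at most $k$, and $P_{V^\perp}=P_{U^\perp}+P_1-P_2$. By (4),
$$|c_{\mu'}(V)-c_\mu(V)|\le\delta\bigl(T+2c_{\mu+\zeta}(V)+2T\bigr)\le5\delta\,c_{\mu+\zeta}(V).$$
Take $\nu=\mu'/(1-5\delta)$. The conclusions follow from $5\delta/(1-5\delta)\le1$ and $(1+\delta)/(1-5\delta)\le1+\varepsilon$. ∎

**Lemma 8 (common cover).** Let $\mu_1,\dots,\mu_N$ have mass at most $W$. There is a design $\bar\mu$ on the union of their supports, with $|\bar\mu|\le2W$, such that for all $j$,
$$K_{\bar\mu}^{-1}[\mu_j]\le2k\qquad\text{and}\qquad\mu_j\sqsubseteq4k\,\bar\mu .$$

*Proof.* Let $\mathcal C$ be the convex hull of the $\mu_j$, and let $X$ be the span of their supports. Choose $\mu'\in\mathcal C$ maximizing $T_{\mu'}$, and put $\lambda=T_{\mu'}/k$. Then choose $\mu''\in\mathcal C$ maximizing the determinant of $Y=M_{\mu''}+\lambda I$ restricted to $X$. The maximum is positive, as the average of the $\mu_j$ shows.

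First-order optimality in the direction $\mu_j-\mu''$, followed by (5), gives
$$Y^{-1}[\mu_j]\le Y^{-1}[\mu'']\le2k .$$
Put $\bar\mu=\mu'+\mu''$. Then $K_{\bar\mu}\succeq Y$, which proves the first claim.

For the second, let $a\in\operatorname{supp}\mu_j$, and take a unit vector $x\in V^\perp$ with $\langle a,x\rangle=\operatorname{dist}(a,V)$. By (4),
$$\operatorname{dist}(a,V)^2\le K_{\bar\mu}^{-1}[a]\;x^\top K_{\bar\mu}x\le2K_{\bar\mu}^{-1}[a]\,c_{\bar\mu}(V).$$
Sum this inequality with weights $\mu_j(a)$. ∎

### 4.2 Reducing the stream to few designs

**Lemma 9 (filter).** A deterministic procedure holding $O(k)$ rows turns the stream into at most $6\Lambda(A)$ designs. Each has mass at most $8r$ and support size $O(k)$. Every input row is dominated by one of them.

*Proof.* Start with $\mu=0$. When $a$ arrives, add $\delta_a$ to $\mu$ if $\sigma_\mu(a)>1$. After every $7r$ additions, emit $\mu$ and reset it to $\nu/16$, where $\nu$ comes from Lemma 7 with $\zeta=0$ and $\varepsilon=1$. Also emit $\mu$ at the end of the stream.

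By induction, the mass is at most $r$ after a reset and at most $8r$ at all times. The support always has size $O(k)$. Each row is dominated by the next design emitted, either because the row was added or by Lemma 4.

By Lemma 6, every addition at least doubles $\Phi$, apart from at most $r$ additions that leave it unchanged. By Lemma 5, a reset divides $\Phi$ by at most $16^r$. So if there are $z$ resets, (3) gives
$$(7rz-r-4rz)\ln2\le8r+2r(\Lambda(A)-1)\le8r\Lambda(A).$$
Hence $z+1\le6\Lambda(A)$. ∎

### 4.3 Merging designs

Storing $N$ designs and then applying Lemma 8 would cost $O(kN)$ rows. With $g=k$, the next lemma achieves the same result using $\tilde O(N)$ rows. This saving is needed to match the lower bound.

**Lemma 10 (merger).** Let $1\le g\le k$, let $N\ge g$ be an integer, and put $J=\lceil\log_22N\rceil$. Suppose that at most $N$ designs $\mu_j$ arrive, each of mass at most $W$ and support size $O(k)$. A deterministic procedure storing $O(J^4kN/g)$ weighted rows guarantees the following at the end.

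1. Each $\mu_j$ is dominated by a design of mass at most $9gW$ on the stored rows.
2. It can output one design, of mass at most $55kW$ and support size $O(k)$, that dominates every $\mu_j$.

The constant in the support bound of part 2 is absolute.

*Proof.* Put $\varepsilon=1/J$ and $\theta_\ell=2^\ell g/(NJ)$. A *block of level $\ell$* represents $2^\ell$ inputs. It consists of one shared design $\zeta$ and a residual $\nu_j$ for each input, satisfying
$$\mu_j\sqsubseteq\nu_j+\zeta,\qquad|\nu_j|\le(1+\varepsilon)^\ell W,\qquad|\zeta|\le2\ell(1+\varepsilon)^\ell\theta_\ell W.\tag{6}$$
A new input forms a block of level $0$, with $\nu_j=\mu_j$ and $\zeta=0$. Whenever two blocks have the same level $\ell-1$, with shared designs $\zeta'$ and $\zeta''$, merge them in three steps.

- Apply Lemma 8 to their $2^\ell$ residuals. This gives $\bar\nu$ of mass at most $2(1+\varepsilon)^{\ell-1}W$.
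- Replace each $\nu_j$ by the output of Lemma 7 for the pair $(\nu_j,\ \theta_\ell\bar\nu)$.
- Let $\zeta$ be the output of Lemma 7 for the pair $(\zeta'+\zeta''+\theta_\ell\bar\nu,\ 0)$.

The first two conditions in (6) follow from Lemma 7. Since $2\theta_{\ell-1}=\theta_\ell$, we also have
$$|\zeta|\le(1+\varepsilon)^\ell W\bigl(4(\ell-1)\theta_{\ell-1}+2\theta_\ell\bigr)=2\ell(1+\varepsilon)^\ell\theta_\ell W .$$

*Space.* In the second step, the parameter $s$ of Lemma 7 is at most $K_{\theta_\ell\bar\nu}^{-1}[\nu_j]\le2k/\theta_\ell$. Also $\theta_\ell\le k$, because $2^\ell\le N$. So the residuals of a merged block have total support size
$$O(2^\ell J^2k/\theta_\ell)=O(J^3kN/g).$$
The shared design has support size $O(J^2k)$, and a block of level $0$ has size $O(k)$. Both are within the same bound, since $N\ge g$. All levels are below $J$, so there are $O(J)$ blocks at any time.

*Conclusions.* Let $\zeta^*$ be the sum of the shared designs of the final blocks. The numbers $2^\ell$ for these blocks sum to at most $N$, so their $\theta_\ell$ sum to at most $g/J$. Hence
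$$\mu_j\sqsubseteq\nu_j+\zeta^*,\qquad|\nu_j|\le eW,\qquad|\zeta^*|\le2egW .$$
This proves part 1. For part 2, apply Lemma 8 to all the residuals, obtaining $\bar\nu$. Then sparsify $4k\bar\nu+\zeta^*$ by Lemma 7 with accuracy $1$. The result has mass at most $2(8ek+2eg)W\le55kW$. ∎

### 4.4 The algorithm

Let $y=\max\{k,(6k\Lambda/g)^{1/h}\}=O(m^*)$. Feed the output of Lemma 9 through $h$ mergers in series.

Each of the first $h-1$ mergers uses $N=\lceil y\rceil$, with $k$ in place of $g$. After every $\lceil y\rceil$ inputs, it passes on the single design of Lemma 10(2) and restarts. At the end of the stream, flush the nonempty mergers among these, in order.

The last merger uses the given $g$ and $N=\lceil yg/k\rceil$. This suffices, because it receives at most $\lceil6\Lambda/y^{h-1}\rceil\le\lceil yg/k\rceil$ designs. Output the rows that it stores.

Each merger stores $O(yL^4)$ rows. Every input row is dominated by a design on the output of mass at most
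$$8r\cdot(55k)^{h-1}\cdot9g\le(144k)^hg .$$
By (∗), the distortion is at most $12^h\sqrt{k^hg}$. ∎

## 5. Lower bounds

**Proposition 11.** Let $h\ge1$ and $q=\lfloor k/(h+1)\rfloor$. Let $s,m$ be integers with $2\le s\le q$ and $m\ge k$, and put $N=4m$. For every deterministic algorithm holding $m$ rows, there is a stream of $n=r+N^{h+2}$ rows in $\mathbb Z^{k+1}$ with
$$\kappa=\|A\|_2,\qquad1+\ln\|A\|_2=O_h\bigl((s/k)N^h\ln N\bigr),$$
on which its distortion $D$ satisfies
$$D^2\ge\frac{q^hs}{(64\ln N)^{h+1}} .\tag{7}$$
For $h=1$ there is a distribution on such streams for which every randomized algorithm holding $m$ rows suffers (7) with probability at least $1/2$.

We regard rows as linear forms in a query vector $x$, and place them at the leaves of a tree. At each internal node, the algorithm must abandon some child entirely. We arrange for that child to have a much larger value at $x$ than its siblings. All nodes at one depth share the same coordinates, but they use successively less significant digits of those coordinates.

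*Proof.*

**Sign vectors.** Put $q_1=\dots=q_h=q$ and $q_{h+1}=s$. For each level $\ell\in\{1,\dots,h+1\}$, fix $N^2$ vectors $u^\ell_j\in\{\pm1\}^{q_\ell}$ with
$$|\langle u^\ell_i,u^\ell_j\rangle|\le\beta_\ell:=\sqrt{8q_\ell\ln N}\qquad(i\ne j).$$
Such vectors exist. By Hoeffding's inequality a random pair fails with probability at most $2N^{-4}$, and there are fewer than $N^4/2$ pairs.

**Registers.** Reserve one coordinate $x_0$ of $\mathbb R^{k+1}$. Give each level $\ell\le h$ one block of $q$ coordinates. Give level $h+1$ a total of $R=\lfloor q/s\rfloor$ blocks of $s$ coordinates. The blocks are disjoint, and at most $1+(h+1)q\le k+1$ coordinates are used.

Each block of level $\ell$ has a *register*, which contains a linear map $\mathbb R^{k+1}\to\mathbb R^{q_\ell}$. Initially this map is the projection onto the block.

**The stream.** Take a tree with leaves at depth $h+1$. Nodes of depth less than $h$ have $N$ children, and nodes of depth $h$ have $N^2$ children. Write $vj$ for the $j$-th child of $v$. Put $B=(2q)^{h+1}$.

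First stream the $r$ rows of the identity matrix. This ensures $\kappa=\|A\|_2$. Then traverse the tree depth first, assigning an integer linear form $f_v$ to each node. The root receives $f_{\rm root}(x)=x_0$. At a leaf $v$, stream the coefficient vector of $Bf_v$. At an internal node $v$ of depth $\ell-1$, do the following.

1. Take the next register of level $\ell$ in cyclic order. Let $\Psi_v$ be its content.
2. For each child $vj$ in turn, set $f_{vj}=\langle u^\ell_j,\Psi_v\rangle$ and visit $vj$.
3. Choose $j(v)$ such that the algorithm now holds no leaf of the subtree rooted at $vj(v)$. This is possible because $v$ has more than $m$ children.
4. Replace the content of the register by $\Psi_v^+=B\,(\Psi_v-u^\ell_{j(v)}f_v)$.

Call $vj(v)$ the *marked* child of $v$. Deleted rows never return. So the path from the root to any leaf in the final output contains no marked child.

**The query.** By induction, a form at depth $\ell$ involves only $x_0$ and the blocks of levels at most $\ell$. Consider a register of level $\ell$ that is used $t$ times in total. Its final content is $B^t$ times the projection onto its block, plus a linear map involving only $x_0$ and the blocks of levels less than $\ell$.

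Set $x_0=1$. Solving one level at a time, we can choose $x$ so that the final content of every register vanishes at $x$. Set all unused coordinates to $0$. Step 4 gives
$$\Psi_v(x)=u^\ell_{j(v)}f_v(x)+\Psi_v^+(x)/B,\tag{8}$$
where $\Psi_v^+(x)$ is either $0$ or $\Psi_{v'}(x)$ for the next user $v'$ of the same register.

We claim that $|f_v(x)|\le(2q)^\ell$ at every node of depth $\ell$. This holds at the root. Assume it at depth $\ell-1$. Backward induction in (8), using $B\ge2$, shows that every content $\Psi$ of a register of level $\ell$ satisfies
$$\|\Psi(x)\|_\infty\le2(2q)^{\ell-1}.\tag{9}$$
Taking an inner product with a sign vector of length $q_\ell\le q$ proves the claim at depth $\ell$.

Applied to the initial contents, (9) gives $\|x\|_\infty\le B$. Together, (8) and (9) give
$$\bigl|f_{vj}(x)-\langle u^\ell_j,u^\ell_{j(v)}\rangle f_v(x)\bigr|\le(2q)^\ell/B\le1.\tag{10}$$

**The distortion.** Follow the marked children from the root. If $f_v(x)\ge1$, then (10) gives
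$$f_{vj(v)}(x)\ge q_\ell f_v(x)-1\ge(q_\ell/2)f_v(x)\ge1 .$$
So some input row has value at least $B\prod_\ell(q_\ell/2)$ at $x$.

On passing to an unmarked child, (10) shows that $\max(1,|f_v(x)|)$ grows by a factor of at most $\beta_\ell+1\le4\sqrt{q_\ell\ln N}$. So every leaf row in the output has absolute value at most $B\prod_\ell4\sqrt{q_\ell\ln N}$ at $x$. The identity rows obey the same bound, since $\|x\|_\infty\le B$.

For the $k$-dimensional subspace $V=x^\perp$ we have $\operatorname{dist}(a,V)=|\langle a,x\rangle|/\|x\|$. Therefore $D\ge\prod_\ell\sqrt{q_\ell/(64\ln N)}$, which is (7).

**The size of the entries.** A register of level $\ell$ is used at most $t_\ell$ times, where $t_\ell=N^{\ell-1}$ for $\ell\le h$ and $t_{h+1}=\lceil N^h/R\rceil$. Since $R\le N$, we have $\sum_\ell t_\ell\le3N^h/R$.

Suppose that $G\ge1$ bounds the absolute values of the coefficients of all forms at depth $\ell-1$. After $i$ uses, a register of level $\ell$ has coefficients bounded by $(2B)^iG$. So the forms at depth $\ell$ have coefficients bounded by $q(2B)^{t_\ell-1}G\le(2B)^{t_\ell}G$. It follows that
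$$\|A\|_2\le\sqrt{nr}\,B\,(2B)^{3N^h/R}.$$
The stated bound follows from $k/(4(h+1)s)\le R\le N$ and $\ln(2Bnr)=O_h(\ln N)$.

**Randomized algorithms, $h=1$.** In step 3, choose each $j(v)$ uniformly and independently, without looking at the algorithm. The stream up to that moment does not depend on $j(v)$. So the requirement of step 3 fails with probability at most $m/N$ at the root, and at most $m/N^2$ at each of the $N$ nodes of depth $1$.

With probability at least $1-2m/N=1/2$, it holds at every node, and (7) follows as before. The bound on the entries holds for all choices. ∎

**Proof of Theorem 2(b).** Suppose that the algorithm holds $m$ rows. On the $r\times r$ identity matrix, finite distortion requires every row, so $m\ge k+1$. If $m\ge k\Lambda$, then $m\ge m^*/2$ and we are done. Otherwise $N=4m$ satisfies $\ln N\le2L$.

For small $c_h$, the hypothesis on $g$ forces $k\ge h+1$. Thus $q=\lfloor k/(h+1)\rfloor\ge k/(2h+2)$. Put
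$$s=\bigl\lfloor g\,(k/q)^h(128L)^{h+1}\bigr\rfloor+1=O_h(gL^{h+1}).$$
If $c_h$ is small enough, then $2\le s\le q$. With this choice, the right side of (7) exceeds $k^hg$.

So Proposition 11 gives a stream on which the algorithm fails. In the randomized case, averaging gives a fixed stream on which it fails with probability at least $1/2$. This stream must violate the promise $\|A\|_2\le e^{\Lambda-1}$. Hence
$$\Lambda<1+\ln\|A\|_2=O_h\bigl(g\,m^hL^{h+2}/k\bigr).$$
Thus $m=\Omega_h\bigl((k\Lambda/g)^{1/h}/L^{1+2/h}\bigr)$. Together with $m\ge k$, this proves the theorem. ∎

**Proof of Corollary 3.** We may assume that $c$ is a positive integer. Apply Proposition 11 with $h=2c+2$, $s=q$ and $m=k^{c+1}$. Then $n$ is polynomial in $k$, so $(k\log n)^c\le k^{c+1}$ for large $k$. The algorithm therefore holds at most $m$ rows. By (7), its distortion is at least $k^{c+3/2-o(1)}$, which exceeds $(k\log n)^c$ for large $k$. ∎

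## References

- **[AS]** P. K. Agarwal, R. Sharathkumar. Streaming algorithms for extent problems in high dimensions. *Algorithmica* 72, 2015.
- **[BS]** J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms* 1, 1980.
- **[CCKS]** A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel. $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. *Proc. London Math. Soc.* 75, 1997.
- **[CMM]** M. B. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. SODA 2017.
- **[CNW]** M. B. Cohen, J. Nelson, D. P. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP 2016. arXiv:1507.02268.
- **[CWZ]** V. Cohen-Addad, D. P. Woodruff, S. Zhou. Streaming Euclidean $k$-median and $k$-means with $o(\log n)$ space. FOCS 2023.
- **[EKMWZ]** H. Esfandiari, P. Kacham, V. Mirrokni, D. P. Woodruff, P. Zhong. High-dimensional geometric streaming for nearly low rank data. ICML 2024. arXiv:2406.02910.
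- **[IMOR]** P. Indyk, S. Mahabadi, S. Oveis Gharan, A. Rezaei. Composable core-sets for determinant maximization problems via spectral spanners. SODA 2020. arXiv:1807.11648.
- **[Kh]** L. G. Khachiyan. Rounding of polytopes in the real number model of computation. *Math. Oper. Res.* 21, 1996.
- **[KW]** J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. *Canad. J. Math.* 12, 1960.
- **[LMW]** H. Lin, V. Mirrokni, D. P. Woodruff. Nearly optimal strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047, 2026.
- **[MMO]** Y. Makarychev, N. S. Manoj, M. Ovsiankin. Streaming algorithms for ellipsoidal approximation of convex polytopes. COLT 2022. arXiv:2206.07250.
- **[WWXZ]** L. Wang, D. P. Woodruff, S. Xie, S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
- **[WY]** D. P. Woodruff, T. Yasuda. High-dimensional geometric streaming in polynomial space. FOCS 2022. arXiv:2204.03790.
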